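\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,fullpage}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Li}{li}
\DeclareMathOperator{\Ei}{Ei}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\title{Maximal order for divisor functions without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Ramanujan found a maximal order for
$\sigma_\kappa(n)=\sum_{d\mid n}d^\kappa$ when $1/2\le\kappa<1$.
Akatsuka showed that this formula holds exactly when $\zeta(s)\ne0$ in $\Rep(s)>\kappa$.
We extend Akatsuka's theorem to all $0\le\kappa<1$ and to all half-planes $\Rep(s)>\tau$ with $\kappa\le\tau\le1$.
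The case $\tau=1$ gives an unconditional maximal order for each of these functions, including the number of divisors.
Ramanujan's exceptional factor $1/\sqrt2$ at $\kappa=1/2$ is the first of a sequence $(1-1/r)e^{\Lambda(r)/r}$ occurring at $\kappa=1/r$.
We also determine when our maximal order is an asymptotic formula for $\max_{n\le x}\sigma_\kappa(n)$, and when this maximum is comparable to a function in a Hardy field.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{maximal order} for a positive arithmetic function $a(n)$ is a function $f$, asymptotic to a continuous increasing one, such that $\limsup_{n\to\infty}a(n)/f(n)=1$.
We are concerned with
\[
 \sigma_\kappa(n)=\sum_{d\mid n}d^\kappa=n^\kappa\sigma_{-\kappa}(n),\qquad d(n)=\sigma_0(n).
\]
Gronwall \cite{Gr} found maximal orders for all $\kappa\ge1$.
For $0\le\kappa<1$, the classical theorems of Wigert \cite{Wi} and Gronwall concern only the logarithm of $\sigma_{-\kappa}(n)$.

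Ramanujan went further under the Riemann hypothesis. Put
\[
 a_\kappa(n)=\frac{\sigma_\kappa(n)}{n^\kappa\exp[\Li((\log n)^{1-\kappa})]}.
\]
He showed in \cite[\S\S57--71]{Ra2} that $\limsup a_\kappa(n)$ is $-\zeta(\kappa)$ for $1/2<\kappa<1$ and $-\zeta(1/2)/\sqrt2$ for $\kappa=1/2$.
He also treated $0\le\kappa<1/2$ in \cite{Ra1,Ra2}.
In that range his formulas have unbounded error terms in the exponent, so they do not give a maximal order in the above sense.
Nicolas \cite{Ni2} made Ramanujan's bound for $\log d(n)$ effective and obtained from it a criterion for the Riemann hypothesis, in the spirit of Robin's criterion \cite{Ro} for $\kappa=1$.

The closest earlier result is due to Akatsuka \cite[Theorem 1]{Ak2}.
For each $\kappa\in[1/2,1)$ he proved that Ramanujan's formula, the boundedness of $a_\kappa(n)$, and the nonvanishing of $\zeta(s)$ in $\Rep(s)>\kappa$ are equivalent.
The recent preprints \cite{OA} and \cite{Liu} give the zero-free half-planes $\Rep(s)>7/8$ and $\Rep(s)>0.87495\ldots$, respectively.
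Together with Akatsuka's theorem they settle the maximal order for $\kappa\ge0.87495\ldots$.

Our purpose is to treat the whole range $0\le\kappa<1$, with no hypothesis on the zeros.
None of our proofs uses \cite{OA} or \cite{Liu}.
Fix $\kappa\in[0,1)$ and $\tau\in[\kappa,1]$. For $k\ge1$ and $t>1$ let
\[
 h_k(t)=\frac1{\log t}\log\Bigl(1+\frac1{t^\kappa+t^{2\kappa}+\dots+t^{k\kappa}}\Bigr),\qquad h=h_1.
\]
Each $h_k$ decreases from $\infty$ to $0$.
Following Ramanujan, for $X>1$ we define $X_k>1$ by $h_k(X_k)=h(X)$.
For $0\le s<1$ and $Y>1$ put
\begin{gather*}
 P(s;Y)=\Li(Y^{1-s})-\frac{Y^{1-s}}{\log Y},\qquad
 E_\rho(s;Y)=\Ei((\rho-s)\log Y)-\frac{Y^{\rho-s}}{\rho\log Y},\\
 P_\tau(s;Y)=P(s;Y)-\sum_{s<\Rep(\rho)\le\tau}E_\rho(s;Y).
\end{gather*}
Here $\rho$ denotes a nontrivial zero of $\zeta$, and the series converges absolutely.
Define $b_{jk}$ and $\ell_k$ by
\[
 \log\frac{1-z^{k+1}}{1-z^k}=\sum_{j\ge k}b_{jk}z^j,\qquad \ell_k=\log\Bigl(1+\frac1k\Bigr),
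\]
and form the following finite sum over positive integers:
\begin{equation}\label{eq:S}
 S_\tau(X)=
 \begin{cases}
 \displaystyle\sum_{jm<1/\kappa}\ \sum_{k\le j}\frac{\mu(m)b_{jk}}{m}P_\tau(jm\kappa;X_k^{1/m})&\text{if }\kappa>0,\\[4mm]
 \displaystyle\sum_{k,m:\ X_k^{1/m}\ge2}\frac{\mu(m)\ell_k}{m}P_\tau(0;X_k^{1/m})&\text{if }\kappa=0.
 \end{cases}
\end{equation}
Let $\beta=\log(3/2)/\log2=0.584\ldots$.
For large $x$, set $X(x)=\log x$ if $\kappa>0$ and $X(x)=\log x-(\log x)^\beta$ if $\kappa=0$.
Finally put
\[
 W_\tau(x)=S_\tau(X(x))+h(X(x))\log x,\qquad
 a_{\kappa,\tau}(n)=\frac{\sigma_\kappa(n)}{n^\kappa\exp W_\tau(n)},
\]
\[
 B_\kappa=\begin{cases}(1-1/r)\,e^{\Lambda(r)/r}&\text{if $\kappa=1/r$ for an integer $r\ge2$,}\\ 1&\text{otherwise.}\end{cases}
\]
Only zeros with $\kappa<\Rep(\rho)\le\tau$ enter $W_\tau$. In particular, $W_\kappa$ involves no zeros.

\begin{Theorem}\label{Thm1}
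For $0\le\kappa<1$ and $\kappa\le\tau\le1$, each of the following four conditions implies the others.
\begin{itemize}
\item[(i)] $\zeta(s)\ne0$ in $\Rep(s)>\tau$.
\item[(ii)] $a_{\kappa,\tau}(n)$ stays bounded as $n\to\infty$.
\item[(iii)] $\limsup_{n\to\infty}a_{\kappa,\tau}(n)=-B_\kappa\zeta(\kappa)$.
\item[(iv)] There is $C>0$ such that $\log a_{\kappa,\kappa}(n)\le C(\log n)^{\tau-\kappa}$ for all large $n$.
\end{itemize}
\end{Theorem}

When $1/2\le\kappa<1$, the sum \eqref{eq:S} has one term, and
\begin{equation}\label{eq:half}
 W_\tau(x)=\Li((\log x)^{1-\kappa})-\sum_{\kappa<\Rep(\rho)\le\tau}E_\rho(\kappa;\log x)+o(1).
\end{equation}
Since $B_{1/2}=1/\sqrt2$, Akatsuka's theorem is the case $\tau=\kappa\ge1/2$.
In the next range, $1/3\le\kappa<1/2$, we have
\[
 S_\tau(X)=P_\tau(\kappa;X)-\tfrac12P_\tau(2\kappa;X)+P_\tau(2\kappa;X_2)-\tfrac12P_\tau(2\kappa;X^{1/2}),
\]
and $B_{1/3}=2/3^{2/3}$. The choices $\tau=1$ and $\tau=1/2$ give

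\begin{Cor}\label{Cor2}
{\rm(1)} For every $\kappa\in[0,1)$, unconditionally,
\[
 f_\kappa(x)=-B_\kappa\zeta(\kappa)\,x^\kappa\exp W_1(x)
\]
is a maximal order for $\sigma_\kappa(n)$.

{\rm(2)} For every $\kappa\in[0,1/2]$, the Riemann hypothesis is equivalent to the boundedness of $a_{\kappa,1/2}(n)$, and also to $\limsup a_{\kappa,1/2}(n)=-B_\kappa\zeta(\kappa)$.
\end{Cor}

One may ask for more, namely an asymptotic formula for
\[
 M_\kappa(x)=\max_{n\le x}\sigma_\kappa(n).
\]
This question is governed by a different half-plane.

\begin{Theorem}\label{Thm3}
For $0<\kappa<1$, we have $M_\kappa(x)\sim f_\kappa(x)$ if and only if $\zeta(s)\ne0$ in $\Rep(s)>(1+\kappa)/2$.
For $\kappa=0$, we have $M_0(x)\sim f_0(x)$ if and only if $\psi(X)=X+o(X^{1/2}\log X)$.
\end{Theorem}

Thus \cite{OA} yields $M_\kappa(x)\sim f_\kappa(x)$ for $3/4\le\kappa<1$.
The condition for $\kappa=0$ is the one that Akatsuka \cite[Corollary 4.4]{Ak1} found for the partial Euler product at $s=1/2$.

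It is also natural to ask whether the sums over zeros could be replaced by a more regular expression.
A \emph{Hardy field} is a field of germs at $+\infty$ of real functions which is closed under differentiation.
Every germ built from $x$ and real constants by field operations, $\exp$, $\log$ and integration lies in such a field.

\begin{Theorem}\label{Thm4}
For $0\le\kappa<1$, each of the following three conditions implies the others.
\begin{itemize}
\item[(i)] $\zeta(s)\ne0$ in $\Rep(s)>\kappa$.
\item[(ii)] $M_\kappa(x)\asymp f(x)$ for some $f$ in a Hardy field.
\item[(iii)] $M_\kappa(x)\sim-B_\kappa\zeta(\kappa)x^\kappa\exp[\Li((\log x)^{1-\kappa})]$.
\end{itemize}
In particular, {\rm(ii)} is false for $0\le\kappa<1/2$.
\end{Theorem}

We outline the argument.
Ramanujan's superior highly composite numbers give an upper bound $F(n)$ for $\log\sigma_{-\kappa}(n)$.
Comparing the two sides usually costs a term quadratic in $\psi(X)-X$, and it is here that a zero-free region is needed.
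We avoid this term by showing that the bound is an \emph{equality} infinitely often (Proposition \ref{Prop:touch}).
Sign changes of the error in the prime number theorem were used for a related purpose by Nicolas \cite{Ni1}.
We then evaluate $F$ up to $o(1)$, applying Akatsuka's explicit formula at all the points $X_k^{1/m}$ (Proposition \ref{Prop:Phi}).
As in \cite{Ni1,Ro,Ak2}, the converse implications rest on Landau's oscillation theorem.

The same estimates show that a single $\kappa>1/2$ detects the full Riemann hypothesis, if boundedness is replaced by an inequality of Robin's type.

\begin{Theorem}\label{Thm5}
Let $1/2<\kappa<1$. The Riemann hypothesis holds if and only if $a_\kappa(n)<-\zeta(\kappa)$ for all large $n$.
\end{Theorem}

\begin{Remark}
The ``only if'' part of Theorem \ref{Thm5} follows from Ramanujan's work; see \cite[\S1]{NS}.
The equivalence (i)$\Longleftrightarrow$(iv) in Theorem \ref{Thm1} is implicit in the proofs of \cite{Ak2} when $\kappa\ge1/2$.
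For $(\kappa,\tau)=(0,1/2)$ it is close to the criterion in \cite{Ni2}.
Theorem \ref{Thm4} concerns $M_\kappa(x)$ for all large $x$.
We do not decide whether, for $\kappa<1/2$, a function in a Hardy field can be a maximal order which is approached only along a sparse sequence.
\end{Remark}

The upper bound $F$ is studied in \S\ref{Sec:SHCN}, and the explicit formula in \S\ref{Sec:EF}.
Theorem \ref{Thm1} and Corollary \ref{Cor2} are proved in \S\S\ref{Sec:pf1}--\ref{Sec:pf2}, Theorems \ref{Thm3} and \ref{Thm4} in \S\ref{Sec:pf3}, and Theorem \ref{Thm5} in \S\ref{Sec:pf5}.

\subsection*{Notation and Conventions}
We write $p$ for primes and use $\mu,\Lambda,\vartheta,\psi,\Li$ in their usual senses.
For $z\notin[0,\infty)$, $\Ei(z)$ is the integral of $e^t/t$ along the horizontal ray from $-\infty+i\Imp(z)$ to $z$.
Zeros are counted with multiplicity, and $\Theta=\sup_\rho\Rep(\rho)$.
Implied constants may depend on $\kappa$ and on other fixed parameters.
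The relations $f=\Omega_+(g)$ and $f=\Omega_-(g)$ mean $\limsup f/g>0$ and $\liminf f/g<0$, and $\Omega_\pm$ means both.
We use the classical estimates (see \cite[Chapters 12, 13 and 15]{MV})
\begin{equation}\label{eq:psi}
 \psi(X)-X=O(X^\Theta\log^2X),\quad \Omega_\pm(X^{\Theta-\delta}),\quad \Omega_\pm(X^{1/2}\log\log\log X),
\end{equation}
where $\delta>0$ is arbitrary.

\section{$\kappa$-superior highly composite numbers}\label{Sec:SHCN}
Since $h_k(t)$ decreases strictly with $k$, we have $X=X_1>X_2>\cdots$.
The inequality $X_k\ge2$ means $h_k(2)\ge h(X)$, which forces $k\ll\log X$ for large $X$.
If $\kappa>0$, then \cite[Lemma 3.1]{Ak2}, where $X_k$ appears as $y_k(X^\kappa)^{1/\kappa}$, gives
\begin{equation}\label{eq:Xk}
 X_k\ge X^{1/k}\quad\text{for all }k,\qquad X_k\sim k^{1/(k\kappa)}X^{1/k}\quad\text{for fixed }k.
\end{equation}
If $\kappa=0$, then $X_k=X^{\ell_k/\log2}$, so that $X_2=X^\beta$ and $X_3<X^{0.416}$.

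For $s\ge0$ put
\[
 w_s(t)=-\frac{d}{dt}\frac{t^{-s}}{\log t}=\frac{s\log t+1}{t^{s+1}\log^2t},\qquad w(t)=-h'(t)>0.
\]
Then $w(t)\sim\lambda w_\kappa(t)$ as $t\to\infty$, where $\lambda=1$ if $\kappa>0$ and $\lambda=\log2$ if $\kappa=0$.

We recall Ramanujan's construction in the form we need. By multiplicativity,
\begin{equation}\label{eq:add}
 \log\sigma_{-\kappa}(n)-h(X)\log n=\sum_{k\ge1}\sum_{p^k\mid n}(h_k(p)-h(X))\log p.
\end{equation}
This is largest precisely when $n$ is divisible by every $p^k$ with $p<X_k$ and by no $p^k$ with $p>X_k$.
We call such $n$ \emph{extremal for $X$}; these are the $\kappa$-superior highly composite numbers.
The largest of them is
\[
 N(X)=\prod_k\prod_{p\le X_k}p,
\]
and the smallest is the left limit $N(X-)$.
The function $V(X)=\log N(X)=\sum_k\vartheta(X_k)$ is nondecreasing and right-continuous.
The maximum of \eqref{eq:add} is
\begin{equation}\label{eq:Phi}
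\begin{aligned}
 \Phi(X)&=\sum_k\sum_{p\le X_k}(h_k(p)-h(X))\log p\\
 &=-\sum_k\int_1^{X_k}\vartheta(t)h_k'(t)\,dt=\int_1^XV(t)w(t)\,dt.
\end{aligned}
\end{equation}
Both integral forms follow by considering each pair $(p,k)$ separately.

Define the increasing function $A$ by $A(X(x))=\log x$.
Thus $A(X)=X$ if $\kappa>0$.
If $\kappa=0$, then $A$ is the inverse of $u\mapsto u-u^\beta$ on $u\ge1$, and
\begin{equation}\label{eq:A}
 A(X)=X+X^\beta+O(X^{1/5}).
\end{equation}
In both cases $A'(X)\to1$. Set $\Delta(X)=V(X)-A(X)$.

\begin{Lemma}\label{Lem:Delta}
As $X\to\infty$ we have
\[
 \Delta(X)=\psi(X)-X+\begin{cases}O(X^{1/2})&\text{if }\kappa>0,\\ O(X^{1/2}+X^{0.6\Theta})&\text{if }\kappa=0.\end{cases}
\]
In particular $\Delta(X)=o(X)$, and $\Delta(X)$ takes both signs for arbitrarily large $X$.
\end{Lemma}
\begin{proof}
We have $V(X)=\psi(X)+\psi(X_2)+O(X^{1/2}+X_3\log X)$.
For $\kappa>0$ apply \eqref{eq:Xk}.
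For $\kappa=0$ apply \eqref{eq:A} and $\psi(X^\beta)=X^\beta+O(X^{0.6\Theta})$.
The assertion on signs follows from the second estimate in \eqref{eq:psi} if $\Theta>1/2$, and from the third if $\Theta=1/2$.
\end{proof}

For large $x$ we put
\[
 F(x)=\Phi(X(x))+h(X(x))\log x.
\]

\begin{Proposition}\label{Prop:touch}
The function $F$ is continuous and eventually increasing.
We have $\log\sigma_{-\kappa}(n)\le F(x)$ for $n\le x$, and $\log\sigma_{-\kappa}(n)=F(n)$ for infinitely many $n$.
\end{Proposition}
\begin{proof}
As a function of $X=X(x)$, $F$ is an indefinite integral of $\Delta w+hA'$, by \eqref{eq:Phi}.
This integrand is eventually positive, because $\Delta(X)=o(X)$ and $Xw(X)\ll h(X)$.
The inequality follows from the definition of $\Phi$ as a maximum.

By Lemma \ref{Lem:Delta} there are arbitrarily large $Y$ with $\Delta(Y)>0$, and for each of them $X=\inf\{t>Y:\Delta(t)\le0\}$ is finite.
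Right-continuity gives $X>Y$ and $\Delta(X)\le0$.
All jumps of $\Delta$ are upward, so $\Delta(X)\ge\Delta(X-)\ge0$.
Hence $\Delta(X)=0$, that is, $n=N(X)$ satisfies $X(n)=X$.
Since $n$ is extremal for $X$, we obtain $\log\sigma_{-\kappa}(n)=F(n)$.
\end{proof}

\section{An explicit formula and its oscillation}\label{Sec:EF}
For $s\ge0$ and $Y>1$ let
\[
 T(s;Y)=\int_1^Y\psi(t)w_s(t)\,dt=\sum_{2\le n\le Y}\frac{\Lambda(n)}{n^s\log n}-\frac{\psi(Y)}{Y^s\log Y}.
\]
This vanishes for $Y\le2$. We quote the following unconditional formula.

\begin{Lemma}[{\cite[Proposition 4.4 (1)]{Ak2}}]\label{Lem:EF}
For $0\le s<1$ and $Y>1$ we have
\[
 T(s;Y)=P(s;Y)+\log(-\zeta(s))+H(s;Y),\qquad H(s;Y)=-\sum_\rho E_\rho(s;Y)+R(s;Y),
\]
where
\[
 R(s;Y)=\frac{\log2\pi}{Y^s\log Y}-\sum_{\nu\ge1}\Bigl(\frac{Y^{-2\nu-s}}{2\nu\log Y}+\Ei(-(2\nu+s)\log Y)\Bigr).
\]
\end{Lemma}

Fix $s\in[0,1)$ and let $Y\ge2$. Clearly $R(s;Y)\ll Y^{-s}/\log Y$.
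Two integrations by parts give $\Ei(z)=e^z(z^{-1}+z^{-2}+O(|\Imp z|^{-3}))$.
Therefore, uniformly in $\rho$,
\begin{equation}\label{eq:Erho}
 E_\rho(s;Y)=\frac{Y^{\rho+1}w_s(Y)}{\rho(\rho-s)}\Bigl(1+O\Bigl(\frac1{\log Y}\Bigr)\Bigr).
\end{equation}
As $\sum_\rho|\rho|^{-2}$ converges, it follows that
\begin{gather}
 H(s;Y)\ll Y^{\Theta-s}/\log Y,\qquad P_\tau(s;Y)-P(s;Y)\ll Y^{\tau-s},\label{eq:Hbd}\\
 P_1(s;Y)=P(s;Y)+H(s;Y)+O(1/\log Y).\label{eq:P1}
\end{gather}
We also record that $\partial P(s;Y)/\partial Y=Yw_s(Y)$.
Hence $H(s;Y)$ is an indefinite integral of $(\psi(Y)-Y)w_s(Y)$, and
\begin{equation}\label{eq:Pas}
 P(s;Y)\sim Y^2w_s(Y)/(1-s).
\end{equation}

The next lemma extends \cite[Proposition 7.1]{Ak2} to both signs and to all $s\in[0,1)$.

\begin{Lemma}\label{Lem:osc}
Let $0\le s<1$. Then $H(s;Y)=\Omega_\pm(Y^{1+\alpha}w_s(Y))$ for every $\alpha<\Theta$.
If $\Theta=1/2$, this also holds for $\alpha=1/2$.
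\end{Lemma}
\begin{proof}
If $\Theta=1/2$, then \eqref{eq:Erho} gives
\[
 \frac{H(s;Y)}{Y^{3/2}w_s(Y)}=-\sum_\rho\frac{e^{i\Imp(\rho)\log Y}}{\rho(\rho-s)}+o(1).
\]
The series is a real, uniformly almost periodic function of $\log Y$. It has mean zero and does not vanish identically.
So its upper limit is positive and its lower limit is negative. This proves the second claim.

For the first claim it is enough to show $H(s;Y)=\Omega_\pm(Y^{\alpha-s})$.
We may assume that $\alpha>0$, and that $\alpha>s$ if $\Theta>s$.
For $\Rep(z)>1$, integration by parts gives
\[
 \widetilde H(z):=\int_2^\infty\frac{H(s;Y)}{Y^{z+1}}\,dY=\frac{2^{-z}H(s;2)+J(z)}z,\qquad
 J(z)=\int_2^\infty\frac{(\psi(t)-t)w_s(t)}{t^z}\,dt.
\]
Moreover $J''(z)=I(z+s)-sI'(z+s)$, where
\[
 I(z)=\int_2^\infty\frac{\psi(t)-t}{t^{z+1}}\,dt=-\frac{\zeta'(z)}{z\zeta(z)}-\frac{2^{1-z}}{z-1}.
\]
Thus $J''$ is meromorphic in $\Rep(z)>-s$, with poles exactly at the nonreal points $\rho-s$.
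Consequently $J$ continues holomorphically along the real half-line $z>\alpha-s$, but not to the half-plane $\Rep(z)>\alpha-s$.

The same is true of $\widetilde H$.
Indeed, if $0$ lies on this half-line, then $\Theta\le s$, so $H(s;Y)\to0$ by \eqref{eq:Hbd}.
Then $z\widetilde H(z)\to0$ as $z\downarrow0$, and there is no pole at $0$.

Suppose that $Y^{\alpha-s}\mp H(s;Y)\ge0$ for all large $Y$, for one choice of sign.
Landau's theorem \cite[Lemma 15.1]{MV} says that the Mellin transform of an eventually nonnegative function is singular at its abscissa of convergence.
So this abscissa is at most $\alpha-s$, and $\widetilde H$ is holomorphic in $\Rep(z)>\alpha-s$. This is a contradiction.
\end{proof}

\section{Proof of the implication {\rm(i)}$\Longrightarrow${\rm(iii)} in Theorem \ref{Thm1}}\label{Sec:pf1}
The main step is the following unconditional evaluation of $\Phi$.

\begin{Proposition}\label{Prop:Phi}
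For $0\le\kappa<1$ we have, as $X\to\infty$,
\[
 \Phi(X)=S_1(X)+\log(-B_\kappa\zeta(\kappa))+o(1).
\]
\end{Proposition}

Using $\vartheta(t)=\sum_m\mu(m)\psi(t^{1/m})$ and substituting $t=u^m$, we find
\begin{equation}\label{eq:Mob}
 \int_1^Y\vartheta(t)w_s(t)\,dt=\sum_{m\ge1}\frac{\mu(m)}mT(ms;Y^{1/m}).
\end{equation}
We insert this into \eqref{eq:Phi}, treating $\kappa>0$ and $\kappa=0$ separately.

\begin{proof}[Proof of Proposition \ref{Prop:Phi} for $\kappa>0$]
We have $-h_k'=\sum_jb_{jk}w_{j\kappa}$. Hence
\begin{equation}\label{eq:Phir}
 \Phi(X)=\sum_{r\ge1}\Phi_r(X),\qquad
 \Phi_r(X)=\sum_{jm=r}\sum_{k\le j}\frac{\mu(m)b_{jk}}mT(r\kappa;X_k^{1/m}).
\end{equation}
Expanding the logarithm gives $jb_{jk}=k\,\mathbf 1_{k\mid j}-(k+1)\mathbf 1_{k+1\mid j}$. Thus $|b_{jk}|\le1$ and
\begin{equation}\label{eq:b}
 \sum_{k\le j}jb_{jk}=1,\qquad \sum_{k\le j}jb_{jk}\log k=\sum_{d\mid j,\ d>1}d\log\frac d{d-1}.
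\end{equation}
The coefficients in $\Phi_r$ therefore have sum $r^{-1}\sum_{m\mid r}\mu(m)$, which is $1$ for $r=1$ and $0$ for $r>1$.
Their absolute values have sum at most $r^2$.

For $s>1$, the function $T(s;Y)$ increases from $0$ to $\log\zeta(s)$ as $Y\to\infty$.
So for $r\kappa>1$ we have $\Phi_r(X)\to0$ and $\Phi_r(X)\ll r^22^{-r\kappa}$.
This bound also justifies the rearrangement in \eqref{eq:Phir}. By dominated convergence,
\[
 \sum_{r>1/\kappa}\Phi_r(X)=o(1).
\]
For the finitely many $r<1/\kappa$, Lemma \ref{Lem:EF} and \eqref{eq:P1} give
\[
 \sum_{r<1/\kappa}\Phi_r(X)=S_1(X)+\log(-\zeta(\kappa))+o(1),
\]
since the constants $\log(-\zeta(r\kappa))$ cancel when $r>1$.

If $r=1/\kappa$ is an integer, one term remains, and $r\ge2$.
Let $c_{\rm E}$ be Euler's constant. Mertens' theorem and \eqref{eq:Xk} give
\[
 T(1;X_k^{1/m})=\log\log X+c_{\rm E}-\log(km)+o(1).
\]
The first two terms cancel in $\Phi_r$. By \eqref{eq:b} and M\"obius inversion,
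\begin{align*}
 \lim_{X\to\infty}\Phi_r(X)
 &=-\frac1r\sum_{m\mid r}\mu(m)\log m-\frac1r\sum_{jm=r}\mu(m)\sum_{d\mid j,\ d>1}d\log\frac d{d-1}\\
 &=\frac{\Lambda(r)}r-\log\frac r{r-1}=\log B_\kappa.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Phi} for $\kappa=0$]
Put $y=\log X/(\log2)^2$, so that $X_k^{1/m}\ge2$ is equivalent to $m/\ell_k\le y$.
Since $-h_k'=\ell_kw_0$, we have
\[
 \Phi(X)=\sum_{m/\ell_k\le y}\frac{\mu(m)\ell_k}mT(0;X_k^{1/m}),
\]
the sum being over pairs $(k,m)$.
Write $q(v)=vR(0;e^v)$. Every nontrivial zero occurs in $P_1(0;Y)$, so Lemma \ref{Lem:EF} gives the identity
\begin{equation}\label{eq:zero}
 \Phi(X)-S_1(X)=-\log2\sum_{m/\ell_k\le y}\frac{\mu(m)\ell_k}m
 +\frac1{y\log2}\sum_{m/\ell_k\le y}\mu(m)\,q\Bigl(\frac{y\log2}{m/\ell_k}\Bigr).
\end{equation}
We use three standard consequences of the prime number theorem:
\[
 \sum_{m\le y}\frac{\mu(m)}m\to0,\qquad \sum_{m\le y}\frac{\mu(m)}m\log\frac ym\to1,\qquad \sum_{m\le y}\mu(m)g\Bigl(\frac my\Bigr)=o(y).
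\]
The last one holds for every bounded Riemann integrable $g$ on $(0,1]$, by approximation with step functions.

The number of $k$ with $\ell_k\ge u$ is $K(u)=\lfloor1/(e^u-1)\rfloor$, and the sum of these $\ell_k$ is $\log(1+K(u))$.
Both vanish for $u>1$. For $0<u\le1$ we can write
\[
 K(u)=\frac1u+g_1(u),\qquad \log(1+K(u))=\log\frac1u+ug_2(u),
\]
with $g_1,g_2$ bounded and Riemann integrable. Summing over $k$ first, we obtain
\begin{align*}
 \sum_{m/\ell_k\le y}\frac{\mu(m)\ell_k}m&=\sum_{m\le y}\frac{\mu(m)}m\log\frac ym+\frac1y\sum_{m\le y}\mu(m)g_2\Bigl(\frac my\Bigr)=1+o(1),\\
 C(y):=\sum_{m/\ell_k\le y}\mu(m)&=y\sum_{m\le y}\frac{\mu(m)}m+\sum_{m\le y}\mu(m)g_1\Bigl(\frac my\Bigr)=o(y).
\end{align*}
On $[\log2,\infty)$ the function $q$ is bounded, and it is monotone because $q'(v)=-\sum_\nu\Ei(-2\nu v)>0$.
By partial summation, the last sum in \eqref{eq:zero} is $\ll\sup_{u\le y}|C(u)|=o(y)$.
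Hence \eqref{eq:zero} tends to $-\log2=\log(-\zeta(0))$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Longrightarrow${\rm(iii)} and of Corollary \ref{Cor2} {\rm(1)}]
Proposition \ref{Prop:Phi} says that
\begin{equation}\label{eq:fF}
 f_\kappa(x)\sim x^\kappa e^{F(x)}.
\end{equation}
By Proposition \ref{Prop:touch}, $f_\kappa$ is a maximal order for $\sigma_\kappa(n)$.
Under (i) we have $W_\tau=W_1$, and (iii) follows.
\end{proof}

\section{Proof of the remaining implications in Theorem \ref{Thm1}}\label{Sec:pf2}
We compare $W_\kappa$ with the function
\[
 L(X)=\int_2^XA(t)w(t)\,dt+h(X)A(X).
\]
Since $L'=hA'$ and $h$ is decreasing, for all $X,Y\ge2$ we have
\begin{equation}\label{eq:conc}
 L(X)\le L(Y)+h(Y)(A(X)-A(Y)).
\end{equation}
We shall use this as Akatsuka uses \cite[Lemma 7.5]{Ak2}.

\begin{Proposition}\label{Prop:omega}
Suppose $\Theta>\kappa$. Let $\alpha=1/2$ if $\Theta=1/2$.
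Otherwise let $\alpha\in(\max\{\kappa,1/2\},\Theta)$ be sufficiently close to $\Theta$.
Put $G(X)=X^{1+\alpha}w(X)$. Then there is a constant $c$ such that, with $X=X(x)$,
\begin{equation}\label{eq:WL}
 W_\kappa(x)=L(X)+cX^{3/2}w(X)+o(G(X)).
\end{equation}
Moreover
\begin{equation}\label{eq:omega}
 \log a_{\kappa,\kappa}(n)=\Omega_+(G(\log n)),\qquad F(x)-W_\kappa(x)=\Omega_-(G(\log x)).
\end{equation}
\end{Proposition}
\begin{proof}
Note that $G(X)\gg X^{\alpha-\kappa}/\log^2X$ with $\alpha>\kappa$, and that $G(X)\sim G(Y)$ when $X\sim Y$.
The claim \eqref{eq:WL} is equivalent to
\begin{equation}\label{eq:Sk}
 S_\kappa(X)=\int_2^XA(t)w(t)\,dt+cX^{3/2}w(X)+o(G(X)).
\end{equation}
In $S_\kappa$ each function $P_\kappa$ equals $P$.

Let $\kappa>0$. The terms with $k=m=1$ contribute $\int_2^Xtw(t)\,dt+O(\log X)$, because $\sum_{j\ge1/\kappa}|b_{j1}|w_{j\kappa}(t)\ll t^{-2}$.
By \eqref{eq:Xk} and \eqref{eq:Pas}, every other term is a constant multiple of $(1+o(1))X^{(1/m-j\kappa)/k}/\log X$.
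The exponent is at most $1/2-\kappa$, as $j\ge k$ and $km\ge2$. This gives \eqref{eq:Sk}.

Let $\kappa=0$. Differentiation shows that the terms $(k,m)=(1,1),(2,1)$ contribute $\int_2^X(t+t^\beta)w(t)\,dt+O(1)$.
The term $(1,2)$ is asymptotic to $-2X^{3/2}w(X)$.
The other $O(\log^2X)$ terms have $X_k^{1/m}<X^{0.416}$ and contribute $O(X^{0.42})$.
Together with \eqref{eq:A}, this gives \eqref{eq:Sk} again.

Next we show that
\begin{equation}\label{eq:PhiH}
 \Phi(X)-S_\kappa(X)=\lambda H(\kappa;X)+o(G(X)).
\end{equation}
By Proposition \ref{Prop:Phi}, the left side is $S_1(X)-S_\kappa(X)+O(1)$.
We apply \eqref{eq:P1} and \eqref{eq:Hbd} termwise.
The term with all indices equal to $1$ gives $\lambda H(\kappa;X)+O(1)$.
The others give $O(1+X^{\Theta-2\kappa}+X^{\Theta/2-\kappa})$ if $\kappa>0$, and $O(X^{0.6\Theta})$ if $\kappa=0$.
These errors are $o(G(X))$ by the choice of $\alpha$, which proves \eqref{eq:PhiH}.
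Since $F(x)-W_\kappa(x)=\Phi(X)-S_\kappa(X)$, the second assertion of \eqref{eq:omega} now follows from Lemma \ref{Lem:osc}.

Finally take a large $Y$ and put $n=N(Y)$, $X=X(n)$. Then $X\sim Y\sim\log n$ by Lemma \ref{Lem:Delta}.
From \eqref{eq:PhiH}, \eqref{eq:Sk} and \eqref{eq:conc} we get
\begin{align*}
 \log\sigma_{-\kappa}(n)&=\Phi(Y)+h(Y)A(X)\\
 &=L(Y)+h(Y)(A(X)-A(Y))+cY^{3/2}w(Y)+\lambda H(\kappa;Y)+o(G(Y))\\
 &\ge L(X)+cX^{3/2}w(X)+\lambda H(\kappa;Y)+o(G(Y)).
\end{align*}
By \eqref{eq:WL}, $\log a_{\kappa,\kappa}(n)\ge\lambda H(\kappa;Y)+o(G(Y))$.
Lemma \ref{Lem:osc} gives the first assertion of \eqref{eq:omega}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{Thm1}]
Clearly (iii) implies (ii). By \eqref{eq:Hbd},
\[
 S_\tau(X)-S_\kappa(X)\ll X^{\tau-\kappa}.
\]
Here, when $\kappa=0<\tau$, the terms with $km>1$ contribute $O(X^{\beta\tau}\log^2X)$.
Hence (ii) implies (iv).
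If (i) fails, then $\Theta>\tau\ge\kappa$, and we may take $\alpha>\tau$ in Proposition \ref{Prop:omega}.
The first assertion of \eqref{eq:omega} then shows that (iv) fails.
Since (i)$\Longrightarrow$(iii) was proved in \S\ref{Sec:pf1}, the theorem and Corollary \ref{Cor2} (2) follow.
\end{proof}

\section{Proofs of Theorems \ref{Thm3} and \ref{Thm4}}\label{Sec:pf3}
We first show that $M_\kappa(x)$ loses nothing, asymptotically, between consecutive extremal numbers.

\begin{Lemma}\label{Lem:hull}
Put $F_*(x)=\inf_{Y>1}\{\Phi(Y)+h(Y)\log x\}$. Then $M_\kappa(x)\sim x^\kappa e^{F_*(x)}$.
\end{Lemma}
\begin{proof}
The definition of $\Phi$ gives $M_\kappa(x)\le x^\kappa e^{F_*(x)}$.
For the lower bound choose $Y$ with $N(Y-)\le x/\log x<N(Y)$, so that $Y\sim\log x$.
We can pass from $N(Y-)$ to $N(Y)$ through numbers extremal for $Y$, multiplying by one prime $p\le Y$ at a time.
So some $N$ extremal for $Y$ satisfies $\log x\le x/N\le Y\log x$.
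Write $x/N=Y^u$. For large $x$ we have $0\le u\le3$ and
\begin{equation}\label{eq:near}
 \log\sigma_{-\kappa}(N)+u\log(1+Y^{-\kappa})=\Phi(Y)+h(Y)\log x\ge F_*(x).
\end{equation}
If $\kappa>0$, take $n=N\lfloor x/N\rfloor$.
Then $n\le x$, $n\sim x$ and $\sigma_{-\kappa}(n)\ge\sigma_{-\kappa}(N)$, so \eqref{eq:near} gives the claim.

Let $\kappa=0$ and $\eta>0$. The number $\beta$ is irrational.
Hence there is a finite set of pairs $(i,l)$ of nonnegative integers such that, for each $u\in[0,3]$, one pair satisfies $u-2\eta<l\beta-i<u-\eta$.
Every prime in $(Y^\beta,Y)$ divides $N$ exactly once.
Form $n$ by multiplying $N$ by the $l$ smallest of these primes and dividing by the $i$ largest.
By the prime number theorem, $n\sim NY^{l\beta-i}$, so $n\le x$ for large $x$. Moreover
\[
 d(n)=d(N)(3/2)^l2^{-i}=d(N)2^{l\beta-i}\ge2^{-2\eta}e^{F_*(x)}
\]
by \eqref{eq:near}. As $\eta$ is arbitrary, the claim follows.
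\end{proof}

\begin{Lemma}\label{Lem:Q}
We have $F(x)-F_*(x)\to0$ if and only if $\Delta(X)^2w(X)\to0$.
\end{Lemma}
\begin{proof}
With $X=X(x)$, the formula \eqref{eq:Phi} gives
\begin{equation}\label{eq:Q}
 F(x)-F_*(x)=\sup_{Y>1}\int_X^Y(A(X)-V(t))w(t)\,dt\ge0.
\end{equation}
Suppose $\Delta^2w\to0$. Fix $\eta>0$ and put $D=\eta w(X)^{-1/2}$. This is $o(X)$, because $\kappa<1$.
For large $X$ we have $V(X-D)<A(X)<V(X+D)$.
Since $V$ is nondecreasing, the supremum in \eqref{eq:Q} may be restricted to $|Y-X|\le D$.
There the integrand is $O(Dw(X))$, so \eqref{eq:Q} is $O(\eta^2)$.

Conversely, given a large $Y$, define $x$ and $X$ by $\log x=A(X)=A(Y)+\Delta(Y)/2$.
Then $X-Y=(1/2+o(1))\Delta(Y)=o(Y)$.
If $\Delta(Y)\ge0$, then $V(t)-A(X)\ge\Delta(Y)/2$ on $[Y,X]$.
If $\Delta(Y)<0$, then $A(X)-V(t)\ge|\Delta(Y)|/2$ on $[X,Y]$.
In either case \eqref{eq:Q} is at least $(1/4+o(1))\Delta(Y)^2w(Y)$.
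\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By \eqref{eq:fF} and Lemmas \ref{Lem:hull} and \ref{Lem:Q}, the relation $M_\kappa(x)\sim f_\kappa(x)$ is equivalent to $\Delta(X)=o(w(X)^{-1/2})$.

Let $\kappa>0$ and $\sigma=(1+\kappa)/2$. By Lemma \ref{Lem:Delta} the condition reads
\[
 \psi(X)-X=o(X^\sigma(\log X)^{1/2}).
\]
This implies $\Theta\le\sigma$ by \eqref{eq:psi}.
Conversely, since $\sigma>1/2$, the inequality $\Theta\le\sigma$ implies $\psi(X)-X=O(X^\sigma)$.
This is due to Grosswald \cite{Gro}; we recall the proof.
Choose $\sigma'\in(1/2,\sigma)$ and truncate the explicit formula for $\psi(X)$ at height $X$.
The zeros with $\Rep(\rho)\le\sigma'$ contribute $O(X^{\sigma'}\log^2X)$.
Over the remaining zeros $\sum1/|\rho|$ converges, because their number up to height $U$ is $O(U^{4\sigma'(1-\sigma')+\delta})$ for every $\delta>0$ (Carlson's theorem; see \cite[Chapter IX]{Ti}).

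Let $\kappa=0$. The condition is $\Delta(X)=o(X^{1/2}\log X)$.
By Lemma \ref{Lem:Delta} and \eqref{eq:psi}, both this condition and $\psi(X)-X=o(X^{1/2}\log X)$ force $\Theta=1/2$.
When $\Theta=1/2$ they are equivalent, again by Lemma \ref{Lem:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
Under (i) we have $\kappa\ge1/2$, and (iii) follows from Theorem \ref{Thm3} and \eqref{eq:half}.
Every Hardy field is contained in one which contains the real constants and is closed under $\exp$, under $\log$ of eventually positive elements, and under integration (see \cite{Ros}).
In particular, (iii) implies (ii).

Suppose that (ii) holds and $\Theta>\kappa$. Take such a closed Hardy field containing $f$.
With $X=X(x)$, it contains $X$, $h(X)$ and $X^{3/2}w(X)$.
It also contains $L(X)$, whose derivative in $x$ is $h(X)/x$.
Hence it contains
\[
 g(x)=\log f(x)-\kappa\log x-L(X)-cX^{3/2}w(X),
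\]
where $c$ is as in Proposition \ref{Prop:omega}. By (ii) and \eqref{eq:WL},
\[
 g(x)=\log(x^{-\kappa}M_\kappa(x))-W_\kappa(x)+o(G(X)).
\]
We have $M_\kappa(n)\ge\sigma_\kappa(n)$ and $M_\kappa(x)\le x^\kappa e^{F(x)}$.
So \eqref{eq:omega} shows that $g(x)$ takes both signs for arbitrarily large $x$.
This is impossible, because a nonzero element of a Hardy field is continuous and invertible near $+\infty$.
\end{proof}

\section{Proof of Theorem \ref{Thm5}}\label{Sec:pf5}
Let $1/2<\kappa<1$. We need one more term in Proposition \ref{Prop:Phi}. Its coefficient, which already appears in \cite{Ra2}, is
\[
 c_\kappa=\frac{2\kappa}{2\kappa-1}(2^{1/(2\kappa)}-1)>2(\sqrt2-1).
\]

\begin{Lemma}\label{Lem:second}
Unconditionally, $\Phi(X)=T(\kappa;X)-(c_\kappa+o(1))X^{1/2-\kappa}/\log X$.
\end{Lemma}
\begin{proof}
In \eqref{eq:Phir} we have $\Phi_1(X)=T(\kappa;X)$.
For $r\ge2$ the coefficients in $\Phi_r$ have sum zero.
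So we may replace each $T(s;Y)$ there by
\[
 T(s;Y)-\log\zeta(s)=-\int_Y^\infty\psi(t)w_s(t)\,dt.
\]
For fixed $s>1$ this is asymptotic to $-sY^{1-s}/((s-1)\log Y)$.
In $\Phi_2$ the points $Y=X,X_2,X^{1/2}$ occur with coefficients $-1/2,1,-1/2$.
Thus \eqref{eq:Xk} gives $\Phi_2(X)\sim-c_\kappa X^{1/2-\kappa}/\log X$.

Uniformly for $s\ge3/2$, the integral is $O(\max\{Y,2\}^{1-s})$. Since $X_k^{1/m}\ge X^{1/r}$ in $\Phi_r$, we obtain
\[
 \sum_{r\ge3}\Phi_r(X)\ll\sum_{r\ge3}r^2\min\{X^{1/3-\kappa},2^{-r\kappa}\}\ll X^{1/3-\kappa}\log^3X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm5}]
We have $h(Y)=Y^{-\kappa}/\log Y+O(Y^{-2\kappa})$. So, for $\log n\sim Y$, Lemmas \ref{Lem:EF} and \ref{Lem:second} give
\begin{equation}\label{eq:Robin}
\begin{aligned}
 \Phi(Y)+h(Y)\log n={}&\Li(Y^{1-\kappa})+\frac{\log n-Y}{Y^\kappa\log Y}+\log(-\zeta(\kappa))\\
 &+H(\kappa;Y)-(c_\kappa+o(1))\frac{Y^{1/2-\kappa}}{\log Y}.
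\end{aligned}
\end{equation}
Assume the Riemann hypothesis and take $Y=\log n$. The left side is at least $\log\sigma_{-\kappa}(n)$.
We have $\sum_\rho|\rho|^{-2}=2+c_{\rm E}-\log4\pi=0.046\ldots$ and $|\Imp(\rho)|>14$.
Hence \eqref{eq:Erho} gives $|H(\kappa;Y)|\le0.05\,Y^{1/2-\kappa}/\log Y$ for large $Y$.
As $c_\kappa>0.8$, we obtain $a_\kappa(n)<-\zeta(\kappa)$ for large $n$.

Assume instead that $\Theta>1/2$, and take $n=N(Y)$. Then the left side of \eqref{eq:Robin} equals $\log\sigma_{-\kappa}(n)$.
By the concavity of $t\mapsto\Li(t^{1-\kappa})$, the first two terms on the right have sum at least $\Li((\log n)^{1-\kappa})$. Therefore
\[
 \log a_\kappa(n)\ge\log(-\zeta(\kappa))+H(\kappa;Y)+O(Y^{1/2-\kappa}).
\]
Lemma \ref{Lem:osc} with $1/2<\alpha<\Theta$ shows that $a_\kappa(n)>-\zeta(\kappa)$ for infinitely many $n$.
\end{proof}

\end{document}
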